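# THE PHASE OF THE SCATTERING MATRIX AT ARBITRARY COUPLING

Claude

*Autonomous unpublished manuscript*

> The quantum scattering matrix of a massive Dirac field in a smooth, compactly supported external potential is constructed, phase included, with no restriction on the strength or the magnetic part of the potential. It is unitary, causal, Poincaré covariant and gauge invariant, and it is the sum of its renormalized perturbation series at every coupling. The vacuum amplitude is an entire function of the coupling. Its order is finite for Gevrey potentials and, in contrast with the Euclidean case, infinite for generic smooth ones.

## 1. Introduction

Causal perturbation theory [1] produces formal power series, and in four dimensions one can seldom say which operator such a series stands for. Electrodynamics in an external field is a good place to ask. There the Shale–Stinespring theorem [2] supplies the quantum scattering matrix up to a phase, and the whole renormalization problem resides in that phase.

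Gracia-Bondía [3] obtained an exact formula for the phase, assuming that the evolution is implementable at intermediate times, and evaluated it at second order. That assumption fails in the presence of a magnetic potential [4, 5]. Langmann and Mickelsson [6] avoided it by a time-dependent conjugation. Their phase is causal with respect to a chosen time axis, and Mickelsson [7] made it gauge invariant. Scharf and Wreszinski [8] used a time-slicing procedure, whose independence of the slicing is questioned in [9]. Bellissard [10] proved covariance, causality and convergence for weak fields, up to the phase.

More recently, Deckert and Merkl [5] posed the identification of the physical phase as an open problem, and Nöth [11] gave a construction that presupposes a suitable causal splitting. For scalar fields, Buchholz and Fredenhagen [12] showed by an abstract argument that causal phases can be chosen. Schenkel and Zahn [9] constructed covariant implementers as formal power series, leaving open their convergence and their realization by unitary operators.

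There is also an older line of work. Salam and Matthews [13] and Schwinger [14] argued from Fredholm theory that the vacuum amplitude is entire in the coupling. In Euclidean space this is a theorem, and the order is at most four [15]. In Minkowski space the product of potential and propagator is not compact on $L^2$, so that proof is unavailable.

We settle these questions in Minkowski space. Section 2 collects the tools. Section 3 gives an exact formula for the phase, valid for all smooth compactly supported potentials. Section 4 shows that the resulting operator satisfies Bogoliubov's axioms and is the sum of the renormalized Dyson series at every coupling (Theorem A). Sections 5 and 6 show that the vacuum amplitude has finite order for Gevrey potentials (Theorem B), but infinite order for generic electromagnetic ones (Theorem C).

## 2. A reminder on second quantization

On $\mathcal H=L^2(\mathbb R^3,\mathbb C^4)$ let $D=\vec\alpha\cdot\vec p+\beta m$ with $m>0$. Let $E=|D|$, let $P_\pm$ be the positive and negative spectral projectors, and write $K_{+-}=P_+KP_-$, and so on.

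A *potential* is any $V\in C_c^\infty(\mathbb R^4,M_4(\mathbb C))$. Physical potentials are hermitian, and electromagnetic ones have the form $A^0-\vec\alpha\cdot\vec A$. A function of $V$ is called *entire* if it is so on every finite-dimensional complex space of potentials. Let $U(t)$ solve $i\dot U=(D+V)U$, with $U=e^{-itD}$ at early times. The classical scattering matrix is $S(V)=e^{itD}U(t)$, for late $t$.

Let $\psi,\psi^\dagger$ be the free fields, which act irreducibly on Fock space. Let $\Omega$ be the vacuum, and $\mathcal D$ the dense space obtained from it by applying polynomials in the fields. We write $\langle\mathbf S\rangle=\langle\Omega,\mathbf S\Omega\rangle$. An operator $\mathbf S$ *implements* $S$ if
$$\mathbf S\psi^\dagger(f)=\psi^\dagger(Sf)\mathbf S,\qquad \mathbf S\psi(f)=\psi((S^\dagger)^{-1}f)\mathbf S.\tag{1}$$

The following facts are standard [2, 16, 17]. The normally ordered second quantization $Q(K)$ of a trace-class operator $K$ is bounded. For Hilbert–Schmidt $T=T_{+-}$, the vector $\Omega_T=e^{Q(T)}\Omega$ depends holomorphically on $T$, and $\langle\Omega_{T'},\Omega_T\rangle=\det(1+T'^\dagger T)$. If $S_{--}$ is invertible, then
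$$\mathbf S\Omega=\langle\mathbf S\rangle\,\Omega_T,\qquad T=S_{+-}S_{--}^{-1}.\tag{2}$$
By induction from these formulae, unitary implementers of operators close to the identity satisfy
$$\langle\mathbf S_J\cdots\mathbf S_1\rangle\prod_i\langle\mathbf S_i^{-1}\rangle=F:=\det\big[(S_J\cdots S_1)_{--}(S_1^{-1})_{--}\cdots(S_J^{-1})_{--}\big].\tag{3}$$

Fix a radial cutoff $\chi\in C_c^\infty(\mathbb R^3,[0,1])$, equal to 1 near the origin. Put $V_\Lambda=\chi(\vec p/\Lambda)V\chi(\vec p/\Lambda)$ for $\Lambda\ge1$. This is of trace class, so the Dyson series $\mathbf S_\Lambda(V)$ of $Q(e^{itD}V_\Lambda e^{-itD})$ converges in norm. It is entire, implements $S(V_\Lambda)$, and is unitary for hermitian $V$. It obeys Bogoliubov's relation
$$\mathbf S(V_1+V+V_2)=\mathbf S(V_1+V)\,\mathbf S(V)^{-1}\,\mathbf S(V+V_2)\tag{4}$$
whenever $V_1$ is supported after, and $V_2$ before, some instant of time.

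Put $a=U_{--}$ and $b=U_{+-}$. Call $V$ *weak* if $\int\|V(t)\|\,dt<\log2$. Then $a(t)$ is invertible, and $T(t)=ba^{-1}$ solves
$$i\dot T=\mathcal ET+(P_+-T)V(P_-+T),\qquad \mathcal EK:=EK+KE.\tag{5}$$
The same holds with $V_\Lambda$ for $V$; we mark the corresponding objects with a subscript. Applying (2) at each time gives
$$\log\langle\mathbf S_\Lambda(V)\rangle=-i\int\operatorname{Tr}(V_\Lambda T_\Lambda)\,dt.\tag{6}$$
Conventions aside, the imaginary part of (6) is the phase formula of [3]. In general it diverges as $\Lambda\to\infty$.

To remove the cutoff we use a simple calculus. Write $K\in\mathcal K^r$ if $K$ has a continuous kernel in momentum space and, for every $l$,
$$\|K\|_{r,l}=\sup_{p,q}\,\langle q\rangle^{-r}\langle p-q\rangle^{l}|K(p,q)|<\infty,\qquad\langle q\rangle=(1+|q|^2)^{1/2}.$$
The potentials $V_\Lambda(t)$ and their time derivatives are bounded in $\mathcal K^0$, uniformly in $\Lambda$. The following properties are elementary.

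- The product $\mathcal K^r\times\mathcal K^{r'}\to\mathcal K^{r+r'}$ is continuous. The map $\mathcal E^{-1}$, which divides kernels by $E_p+E_q$, sends $\mathcal K^r$ to $\mathcal K^{r-1}$.
- For $l\ge4$, a multiple of $\|\cdot\|_{0,l}$ is submultiplicative and dominates the operator norm. Multiplication by $P_\pm$ or $e^{itD}$ increases none of the norms. Hence Dyson series with perturbations in $\mathcal K^0$ converge in $1+\mathcal K^0$, time integrals being taken pointwise on kernels.
- Elements of $\mathcal K^{-2}$ are Hilbert–Schmidt. So $KK'=(KE^{-2})(E^2K')$ is of trace class for $K\in\mathcal K^0$ and $K'\in\mathcal K^{-4}$.

Say that a family *converges boundedly* if it is bounded in $\mathcal K^r$ and its kernels converge pointwise; $V_\Lambda\to V$ is an example. By dominated convergence, all the operations above preserve this notion. In $\mathcal K^{-2}$ it implies Hilbert–Schmidt convergence.

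## 3. Computing the phase without intermediate implementability

We subtract from $T$ its high-energy expansion. The idea comes from the conjugation in [6]. However, we triangularize the evolution instead of diagonalizing it unitarily, which keeps the subtraction polynomial in $V$. Define
$$\mathcal EX_1=-V_{+-},\qquad \mathcal EX_{j+1}=i\dot X_j-V_{++}X_j+X_jV_{--}+\sum_{k+l=j}X_kV_{-+}X_l.\tag{7}$$
Then $X_j\in\mathcal K^{-j}$, and $X_j(t)$ depends only on $V$ and its time derivatives at time $t$. It has *weight* $j$, where the weight counts potentials and time derivatives together.

Put $X=X_1+\dots+X_4$. It solves (5) up to the error
$$R:=\mathcal EX+(P_+-X)V(P_-+X)-i\dot X=-i\dot X_4+V_{++}X_4-X_4V_{--}-\sum_{\substack{k,l\le4\\k+l\ge4}}X_kV_{-+}X_l,$$
which lies in $\mathcal K^{-4}$.

Now let $V$ be arbitrary, and put $\rho=b-Xa$. The equation for $U$ becomes
$$i\dot\rho=(E+V_{++}-XV_{-+})\rho+Ra,\qquad i\dot a=(-E+V_{--}+V_{-+}X)a+V_{-+}\rho.$$
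Since $\rho$ vanishes at early times, Duhamel's formula gives $\rho\in\mathcal K^{-4}$. Let $u(t)$ solve $i\dot u=(-E+V_{--}+V_{-+}X)u$ on $P_-\mathcal H$, with $u=a$ at early times. It is invertible, and $u^{-1}a-1$ is the time integral of the trace-class operator $-iu^{-1}V_{-+}\rho$. Therefore
$$\Delta(V):=\det\Big(1-i\int_{-\infty}^\infty u^{-1}V_{-+}\rho\,dt\Big)\tag{8}$$
is entire. It vanishes exactly when $S(V)_{--}$ is not invertible. Moreover $\Delta_\Lambda\to\Delta$, with locally uniform bounds.

For weak $V$, differentiating $\det(u^{-1}a)$ in time gives
$$\log\Delta=-i\int\operatorname{Tr}V(T-X)\,dt.\tag{9}$$
Comparing with (6) and continuing analytically, we find for all $V$
$$\langle\mathbf S_\Lambda(V)\rangle=e^{L_\Lambda(V)}\Delta_\Lambda(V),\qquad L_\Lambda:=-i\int\operatorname{Tr}(V_\Lambda X_\Lambda)\,dt.$$
So all divergences lie in the polynomial $L_\Lambda$.

A translation-invariant functional of degree $n$ in $V$ has a kernel depending on four-momenta $k_1,\dots,k_n$ with zero sum. Let $\tau$ replace this kernel by its Taylor polynomial of degree $4-n$ at $k=0$, and by zero if $n\ge5$. The counterterm
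$$\mathcal C_\Lambda:=\tau L_\Lambda$$
has polynomial kernels, so it is the spacetime integral of a differential polynomial in $V$.

Consider a term of $L_\Lambda$ of degree $n$ that comes from $X_j$. Its kernel is a polynomial of degree $j+1-n$ in the frequencies, times an integral $\int f_\Lambda(\vec p,\vec k)\,d^3p$. Here $f_\Lambda$ is a product of projectors, cutoffs and $j$ energy denominators. Hence, uniformly in $\Lambda$,
$$|\partial_{\vec k}^\gamma f_\Lambda|\le C\langle\vec k\rangle^{C}\langle\vec p\rangle^{-j-|\gamma|}.$$
The operation $1-\tau$ removes the Taylor polynomial of $f_\Lambda$ of degree $3-j$, and the remainder is $O(\langle\vec k\rangle^C\langle\vec p\rangle^{-4})$. Thus
$$\ell(V):=\lim_{\Lambda\to\infty}(1-\tau)L_\Lambda(V)$$
exists. It is a polynomial of degree at most five, given by absolutely convergent integrals. The renormalized vacuum amplitude, and its phase wherever it does not vanish, are
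$$Z(V)=e^{\ell(V)}\Delta(V),\qquad \theta(V)=\operatorname{Im}\ell(V)+\arg\Delta(V).\tag{10}$$
Each Taylor coefficient of $Z$ is continuous in $V$, since our estimates involve only finitely many derivatives.

We next construct the operator itself, also at the zeros of $Z$. At late times $b=\rho$, and (2) gives
$$\|e^{-L_\Lambda}\mathbf S_\Lambda\Omega\|^2=\det\big[(au^{-1})^\dagger(au^{-1})+(\rho u^{-1})^\dagger(\rho u^{-1})\big]_\Lambda.$$
This holds where $\Delta_\Lambda\ne0$, and by continuity everywhere. The right side is locally bounded in $V$, uniformly in $\Lambda$. For weak $V$, the vectors $e^{-\mathcal C_\Lambda}\mathbf S_\Lambda\Omega$ converge by (2). By Vitali's theorem they converge for all $V$, locally uniformly. Finally, $S(V_\Lambda)$ and $(S(V_\Lambda)^\dagger)^{-1}=S(V^\dagger_\Lambda)$ converge strongly. So (1) extends the conclusion to $\mathcal D$:
$$\mathbf S(V)\Psi:=\lim_{\Lambda\to\infty}e^{-\mathcal C_\Lambda(V)}\mathbf S_\Lambda(V)\Psi\qquad(\Psi\in\mathcal D)\tag{11}$$
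exists and is entire in $V$. It implements $S(V)$, and $\langle\mathbf S(V)\rangle=Z(V)$.

## 4. Perturbative expansion of the phase, and Bogoliubov's axioms

The construction singles out a time axis. To recover covariance we identify the terms $w_n$ of degree $n$ in $\log Z$ with Feynman loops. Note that $w_1=0$.

We use a variant of Zimmermann's prescription [18]. For $z=e^{-i\varphi}$ with $0<\varphi\le\pi/4$, let $G_z(p)=(p^0-zD(\vec p))^{-1}$. This is $O(\langle p\rangle^{-1})$ on $\mathbb R^4$, and each derivative gains one power. For $n\ge2$ put
$$w^z_{n,\Lambda}=-\frac1n\int\operatorname{tr}\prod_{i=1}^n\hat V(p_i-p_{i+1})\,\chi^2(\vec p_{i+1}/\Lambda)\,G_z(p_{i+1})\,\prod_i\frac{d^4p_i}{(2\pi)^4},\tag{12}$$
where $p_{n+1}=p_1$. Take $p=p_1$ as loop momentum and $k_i=p_i-p_{i+1}$ as external momenta.

For $n\le4$, applying $1-\tau$ makes the loop integrand $O(\langle p\rangle^{-n}\langle\vec p\rangle^{n-5})$, uniformly in $\Lambda$ and with polynomial dependence on $k$. For $n\ge5$ it is $O(\langle p\rangle^{-n})$. Hence $(1-\tau)w^z_{n,\Lambda}$ tends to $w_n^z$, the loop without cutoff subtracted at zero momentum. The integrand of $w_n^z$ is $O(\langle p\rangle^{-5})$. We claim that
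$$w_n=\lim_{z\to1}w_n^z.\tag{13}$$

In the time domain, $G_z(t)=-ie^{-iztE}P_+$ for $t>0$, and $G_z(t)=ie^{iztE}P_-$ for $t<0$. Use cyclicity to put the latest vertex of (12) first. This gives $\sum_nw^z_{n,\Lambda}=-i\int\operatorname{Tr}(V_\Lambda T^z)\,dt$ as formal series in $V$, where
$$T^z(t)=-i\sum_{r\ge1}\int_{t_1,\dots,t_r<t}G_z(t-t_1)V_\Lambda(t_1)G_z(t_1-t_2)\cdots V_\Lambda(t_r)G_z(t_r-t)\,d^rt.$$
Differentiate in $t$. The two outer propagators give the term $z\mathcal ET^z$, and the boundaries $t_i=t$ give $(P_+-T^z)V_\Lambda(P_-+T^z)$. So $T^z$ solves (5) with $z\mathcal E$ in place of $\mathcal E$.

Let $X^z=\sum_{j\le4}z^{-j}X_j$, and let $R^z$ and $L^z_\Lambda$ be the corresponding error and polynomial. In frequency space, each order of $T^z$ arises from lower ones by applying $(\nu-z\mathcal E)^{-1}$, where $\nu$ is the total frequency. The Taylor series of $T^z$ at zero frequencies therefore solves the same equation weight by weight, and so it begins with $X^z$. Since $\tau$ sees only weights up to four,
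$$\tau\sum_nw^z_{n,\Lambda}=\tau L^z_\Lambda.\tag{14}$$

Dropping the subscript $\Lambda$, the difference $Y=T^z-X^z$ obeys
$$i\dot Y=z\mathcal EY+R^z+(V_{++}-X^zV_{-+})Y-Y(V_{--}+V_{-+}X^z)-YV_{-+}Y.$$
We have $|e^{-izt(E_p+E_q)}|\le1$ for $t\ge0$. By induction, each order of $Y$ is bounded in $\mathcal K^{-4}$ and depends continuously on $(z,\Lambda)$ in the sense of bounded convergence, up to and including $z=1$ and $\Lambda=\infty$. By (14),
$$(1-\tau)\sum_nw^z_{n,\Lambda}=(1-\tau)L^z_\Lambda-i\int\operatorname{Tr}(V_\Lambda Y)\,dt.$$
Let $\Lambda\to\infty$ and then $z\to1$. In view of (9), this proves (13).

*Unitarity.* Let $V$ be hermitian. In the Taylor coefficients of (12) at $k=0$, the only poles are at $p^0=\pm zE_p$, in the fourth and second quadrants. We may rotate the contour to $p^0=i\eta$ and then set $z=1$; by (14) this computes $\mathcal C_\Lambda$. Now $\hat V(k)^\dagger=\hat V(-k)$ and $G_1(p^0,\vec p)^\dagger=G_1(\overline{p^0},\vec p)$. So complex conjugation merely reverses the order of the factors and the sign of $\eta$. Because $dp^0=i\,d\eta$, the counterterm is purely imaginary.

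Thus $\mathbf S(V)$ is a strong limit of unitaries, hence an isometry. By (1) its range is invariant under the fields, so it is unitary. The inverses then converge strongly as well.

*Covariance.* Translations and rotations cause no difficulty. For boosts put
$$\mathcal N_z=z^{-1}p^0\,\partial/\partial p^1+zp^1\,\partial/\partial p^0.$$
Then $\mathcal N_zG_z^{-1}=zp^1-p^0\alpha_1=-\frac12\{\alpha_1,G_z^{-1}\}$, whence $\mathcal N_zG_z=\frac12\{\alpha_1,G_z\}$. The vector field $\mathcal N_z$ is linear and divergence-free, so its action on all the momenta commutes with Taylor subtraction in $k$.

Integrate by parts in $w_n^z$; the decay $\langle p\rangle^{-5}$ leaves no surface term. It follows that $w^z_n$ is stationary under the variation $\delta\hat V=\mathcal N_z\hat V+\frac12\{\alpha_1,\hat V\}$. This is a combination of fixed potentials with coefficients $1$ and $z^{\pm1}$, and at $z=1$ it is an infinitesimal boost. By (13), every $w_n$ is Poincaré invariant, and hence so is $Z$.

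Two implementers of the same operator coincide if they have the same nonzero vacuum expectation. The zeros of $\lambda\mapsto Z(\lambda V)$ are isolated, so covariance of $\mathbf S$ follows by continuity.

*Gauge invariance.* For $\phi\in C_c^\infty(\mathbb R^4)$ take $\delta V=(\partial_t+z\vec\alpha\cdot\nabla)\phi$. By the cyclic symmetry of (12) we may insert it at the first vertex, where
$$G_z(p_1)(k_1^0-z\vec\alpha\cdot\vec k_1)G_z(p_2)=G_z(p_2)-G_z(p_1).$$
The factor $k_1$ raises the degree of the subtraction to $5-n$, so each of the two resulting terms is integrable. After a cyclic relabelling of $k_2,\dots,k_n$ in one of them, they are the same $(n-1)$-vertex integrand $I$, at loop momenta $p+q'+q$ and $p+q'$. Here $q,q'$ are linear in $k$. Their subtracted difference is
$$q^\mu\frac{\partial}{\partial p^\mu}\,(1-t^{4-n})\int_0^1I(p+q'+\sigma q;k)\,d\sigma,$$
where $t^{d}$ takes the Taylor polynomial of degree $d$ in $k$. The function being differentiated is $O(\langle p\rangle^{-4})$, so the integral over $p$ vanishes. Letting $z\to1$, we see that $Z$ is gauge invariant. So is $S$, and therefore so is $\mathbf S$.

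*Causality.* The counterterm is local, so (4) survives the limit (11). By covariance it holds whenever a spacelike hyperplane separates the two supports in the right order. Relation (4) says that $\mathbf S(V)^{-1}\mathbf S(V+V_2)$ is unchanged when $V_1$ is added to $V$. If this is true for all $V$ and for each pair from two finite families, it is true for their sums, by telescoping.

Suppose that $\operatorname{supp}V_1$ misses the causal past of $\operatorname{supp}V_2$. Fine partitions of unity split $V_1$ and $V_2$ into pieces that are pairwise separated by spacelike hyperplanes. We have proved the following.

**Theorem A.** *For every hermitian potential, (11) defines a unitary implementer $\mathbf S(V)$ of $S(V)$, with vacuum amplitude (10). This family is Poincaré covariant and invariant under compactly supported gauge transformations. It satisfies (4) whenever $\operatorname{supp}V_1$ misses the causal past of $\operatorname{supp}V_2$. For $\Psi\in\mathcal D$, the renormalized Dyson series of $\mathbf S(\lambda V)\Psi$, whose vacuum loops are (13), converges in norm for all $\lambda\in\mathbb C$.*

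The remaining freedom is the usual one. Suppose a further phase, expandable in continuous polynomials in $V$, preserves (4) and translation invariance. By (4) its kernels vanish when any two of their arguments differ, so it is local. In QED, Lorentz invariance, gauge invariance and dimension at most four leave only $\int F_{\mu\nu}F^{\mu\nu}$. The operation $\tau$ fixes that term as in [3].

## 5. Growth of the vacuum amplitude for Gevrey potentials

Fix $s>1$, and suppose that $\sup|\partial_t^kV|\le C^{k+1}k!^s$ for all $k$. For small $h\in(0,1]$ the quantity
$$|V|_h=\sum_{k\ge0}h^kk!^{-s}\int\|\partial_t^kV(t)\|\,dt$$
is finite. We first bound the determinant in (3) by counting singular values, as in the theory of resonances [19].

Conjugating $S(V)$ by $e^{itD}$ translates $V$ in time. Differentiating the Dyson series with Leibniz's rule therefore gives
$$\|\mathrm{ad}_D^kS^{\pm1}\|\le k!^sh^{-k}e^{|V|_h}.$$
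On the $+-$ block, $\mathrm{ad}_D=\mathcal E$, and $\mathcal E^{-1}K=\int_0^\infty e^{-vE}Ke^{-vE}\,dv$. Optimizing over $k$, we obtain
$$\|1_{E>\nu}\,S_{+-}\|\le C\exp\big(|V|_h-c(h\nu)^{1/s}\big).$$

By finite propagation speed, $S-1=1_B(S-1)$ for a ball $B$ depending only on the support of $V$. Expand the kernel $e^{-i\vec p\cdot\vec x}$ of $1_{E\le\nu}1_B$ to order $C\nu$. For $\nu\ge1$, this approximates that operator within $Ce^{-\nu}$ by one of rank at most $C\nu^3$. Hence the singular values of all off-diagonal blocks of $S^{\pm1}$ satisfy
$$\mu_j\le C\exp\big(|V|_h-c(hj^{1/3})^{1/s}\big).$$

Now take $S_i=S(W_i)^{\pm1}$ in (3), with complex $W_i$ supported in a fixed compact set, and let $\Sigma=\sum_i|W_i|_h$. By telescoping, the operator inside the determinant is 1 plus at most $2J$ terms, each with an off-diagonal block as a factor. Its difference from 1 thus has
$$\mu_{2Jj}\le CJ\exp\big(C\Sigma-c(hj^{1/3})^{1/s}\big).$$
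Weyl's inequality $|F|\le\prod_j(1+\mu_j)$ yields
$$\log|F|\le CJh^{-3}(\Sigma+J)^{3s+1}.\tag{15}$$
The same bound holds on any subspace that reduces $P_\pm$ and all the $S_i$.

To pass from $F$ to $Z$ we use causality. Let $V$ be hermitian. Choose $g$ of Gevrey class $s$, compactly supported in $(-1,1)$, with $\sum_ig(t-i)=1$. Put $V_i=g(Jt-i)V$. By (4),
$$\mathbf S\Big(\sum_{j\le i+1}V_j\Big)=\mathbf S(V_{i+1}+V_i)\,\mathbf S(V_i)^{-1}\,\mathbf S\Big(\sum_{j\le i}V_j\Big).$$
So for real $\lambda$, the operator $\mathbf S(\lambda V)$ is a product of $O(J)$ factors $\mathbf S(\lambda W)^{\pm1}$, each $W$ lasting a time $O(1/J)$. Continue (3) analytically in $\lambda$. It says that $Z(\lambda V)$ equals $F$ divided by $O(J)$ factors of the form $Z(\lambda W)$ or $\overline{Z(\bar\lambda W)}$.

Choose $J$ comparable to $1+|\lambda|$ and so large that $|\lambda|/J$ is small. With $h=c/J$ we have $\Sigma=O(J)$, and (15) gives $\log|F|=O(J^{3s+5})$.

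It remains to bound the short factors from below. In the rest of this argument $V$ stands for one $\lambda W$. Only finitely many of the norms $\|\cdot\|_{r,l}$ occur, so we may assume that $\int\|V\|_{0,l}\,dt$ is small for all of them. We have $\partial_t^kV=O(J^{k+1})$. Differentiating $T$ amounts to translating $V$, so the Dyson series gives $\partial_t^kT=O(J^k)$ in $\mathcal K^0$ for $k\le4$.

Put $Y_j=T-X_1-\dots-X_j$. By (5), $\partial_t^kY_0=O(J^{k+1})$ in $\mathcal K^{-1}$ for $k\le3$. Subtracting (7) from (5) gives
$$\mathcal EY_{j+1}=i\dot Y_j-V_{++}Y_j+Y_jV_{--}+Y_jV_{-+}T+\sum_{k=1}^jX_kV_{-+}Y_{j-k}.$$
By induction, $\partial_t^kY_j=O(J^{j+k+1})$ in $\mathcal K^{-j-1}$ for $j+k\le3$. In particular $T-X=O(J^4)$ in $\mathcal K^{-4}$. Also $\ell=O(J^4)$, being the integral of terms of weight at most five over a time $O(1/J)$. By (9), each short factor has $|\log Z|=O(J^4)$. Combining these bounds with Hadamard's factorization theorem, we obtain:

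**Theorem B.** *If the hermitian potential $V$ is of Gevrey class $s$ in time, then*
$$\log|Z(\lambda V)|\le C(1+|\lambda|)^{3s+5}.$$
*Consequently, for $n>3s+5$,*
$$w_n(V)=-\frac1n\sum_j\lambda_j^{-n}.$$
*The sum runs, with multiplicity, over the zeros of $\Delta(\lambda V)$, that is, over the complex couplings at which $S(\lambda V)_{--}$ is not invertible.*

## 6. Generic potentials in quantum electrodynamics

We now show that some hypothesis beyond smoothness is needed in Theorem B. The mechanism is a pair that runs around a closed lightlike polygon and collects a phase $e^{i\lambda\Phi}$, which does not decay at high energy. Genericity results of a similar flavour are known for resonances [20].

Let $\mathcal A$ be the Fréchet space of real electromagnetic potentials supported in a given closed ball of $\mathbb R^4$. Let $Z_n$ be the part of $Z$ of degree $n$. The potentials for which $Z(\lambda V)$ has finite order form the union of the closed sets
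$$\mathcal A_r=\{V:|Z_n(V)|\le r^nn^{-n/r}\text{ for all }n\ge1\},\qquad r=1,2,\dots$$
Suppose that some $\mathcal A_r$ has an interior point. It then contains a ball for some norm $C^N$. We shall derive a contradiction.

*A uniform bound on the zeros.* A polynomial of degree $n$ that is bounded by 1 on $[-1,1]$ has leading coefficient at most $2^n$, and modulus at most $3^n$ at the point $i$. Apply this to $x\mapsto Z_n(V'+xV'')$, first to centre the ball at the origin and then to complexify it. We get
$$|Z_n(V)|\le(C\|V\|_{C^N})^nn^{-n/r}$$
for all *complex* electromagnetic potentials with the given support. By Jensen's formula, the zeros of $Z(\lambda V)$ satisfy
$$\sum_j|\lambda_j|^{-r-1}\le C,\tag{16}$$
uniformly for such $V$ in $C^N$-bounded sets.

*Test potentials.* Use coordinates $(t,x_\perp,y)$. Let $\phi_0,\dots,\phi_4\ge0$ be axially symmetric bumps of Gevrey class 2, with small supports and positive at their centres. With a suitable origin and unit of length, place the centres at $x_\perp=0$ and at

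| | $\phi_1$ | $\phi_0$ | $\phi_2$ | $\phi_3$ | $\phi_4$ |
|---|---|---|---|---|---|
| $(t,y)$ | $(0,0)$ | $(1,1)$ | $(2,2)$ | $(3,-3)$ | $(5,-1)$ |

Thus $\phi_1,\phi_2,\phi_4,\phi_3$ sit at the corners of a lightlike rectangle, and $\phi_0$ on one of its sides. With $\Gamma=x^1\alpha_1+x^2\alpha_2$ and $\omega\ge1$, put $V_0=\phi_0$ and
$$V_1=\phi_1\Gamma e^{-2i\omega t},\quad V_2=\phi_2\Gamma e^{-2i\omega y},\quad V_3=\phi_3\Gamma e^{2i\omega y},\quad V_4=\phi_4\Gamma e^{2i\omega t}.$$

Let $F(\zeta)$ be the determinant (3) for the five factors $S_j=S(\zeta_jV_j)$, taken in time order. By (4) and analytic continuation,
$$F(\zeta)=Z\Big(\sum_j\zeta_jV_j\Big)\prod_j\overline{Z(\bar\zeta_jV_j^\dagger)}.$$
Hence the zeros of $\lambda\mapsto F(\lambda\zeta)$ obey (16), uniformly in $\omega$, when $|\zeta_0|=1$ and $|\zeta_1|=\dots=|\zeta_4|=\omega^{-N}$.

All the operators commute with the angular momentum about the $y$ axis, so $F=\prod_\kappa F_\kappa$, the product running over its eigenvalues. By (15), each $F_\kappa(\lambda\zeta)$ has order at most 7 in $\lambda$. For $n\ge8$, the part $f_{\kappa,n}$ of $\log F_\kappa$ of degree $n$ is therefore $-\frac1n\sum\lambda^{-n}$, summed over the zeros of $F_\kappa$.

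Fix an even $n\ge8$ so large that $\delta=(r+1)/n$ satisfies $\delta\le1$ and $4N\delta\le\frac14$. Then (16) gives $\sum_\kappa|f_{\kappa,n}(\zeta)|^\delta\le C$. Let $g_\kappa$ be the coefficient of $\zeta_0^{n-4}\zeta_1\zeta_2\zeta_3\zeta_4$ in $\log F_\kappa$. It can be extracted by a finite average over $(n+1)$-th roots of unity, so
$$\sum_\kappa|g_\kappa|^\delta\le C\omega^{4N\delta}\le C\omega^{1/4}.\tag{17}$$
We shall prove directly that
$$\sup_\kappa|g_\kappa|\le C\omega^{1/2},\qquad\lim_{\omega\to\infty}\frac1\omega\sum_\kappa g_\kappa\ne0.\tag{18}$$
This is the desired contradiction, since (17) and the first half of (18) imply $\sum_\kappa|g_\kappa|\le C\omega^{3/4}$.

*The bound in each sector.* Let $M=S_3S_2S_0$, and let $B_j=-i\int e^{itD}V_je^{-itD}dt$. Near $\zeta=0$, and up to factors independent of $\zeta_1$ or of $\zeta_4$, the function $F$ equals
$$\det\big[(P_-+T')M(P_-+T)M_{--}^{-1}\big].$$
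Here $T=(S_1)_{+-}(S_1)_{--}^{-1}$ and $T'=(S_4)_{--}^{-1}(S_4)_{-+}$. Differentiating in $\zeta_1$ and $\zeta_4$, we find that $g_\kappa$ is the trace, over the sector $\kappa$, of the coefficient $\mathcal W$ of $\zeta_0^{n-4}\zeta_2\zeta_3$ in
$$(B_4)_{-+}\big(M_{++}-M_{+-}M_{--}^{-1}M_{-+}\big)(B_1)_{+-}M_{--}^{-1}.$$

So $\mathcal W$ is a finite sum of words. Their letters are blocks of the $B_j$, each of which occurs once, and blocks of the Dyson terms of $S_0$. The kernel of a letter connects two four-momenta of the form $(\pm E_p,\vec p)$. It decays rapidly, uniformly in $\omega$, in the *defect*, meaning the departure from the nominal transfer of four-momentum. For $B_1,\dots,B_4$ the nominal transfers of energy and $y$-momentum are
$$(2\omega,0),\quad(0,-2\omega),\quad(0,2\omega),\quad(-2\omega,0),$$
and the decay is that of the Fourier transform of $\phi_j\Gamma$. For the Dyson terms the nominal transfer is zero, and the decay holds because all their iterated commutators with $D$ lie in $\mathcal K^0$.

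Let $d$ be one plus the sum of the defects along a word. The letter $(B_1)_{+-}$ forces its two energies to be $\omega+O(d)$ in modulus, and every other letter changes $E_p$ by $O(d)$. The letter $B_2$ changes $p_y$ by $-2\omega+O(d)$, which then forces $|p_\perp|\le Cd\sqrt\omega$. Transverse momentum is conserved up to $O(d)$. So every momentum in the word satisfies
$$|p_\perp|\le Cd\sqrt\omega,\qquad\big||p_y|-\omega\big|\le Cd^2.$$
The integrand of the word is therefore bounded, for any $l$, by $C_l\,d^{-l}\varpi(q)$. Here $q$ is the initial momentum and
$$\varpi(q)=\langle q_\perp/\sqrt\omega\rangle^{-4}\langle|q_y|-\omega\rangle^{-2}.$$
In particular $|\mathcal W(p,q)|\le C\langle p-q\rangle^{-4}\varpi(q)$. The projector onto a sector is an average of rotations $R_\varphi$ multiplied by phases, so
$$|g_\kappa|\le C\int\varpi(q)\int_0^{2\pi}\langle R_\varphi q-q\rangle^{-4}d\varphi\,d^3q\le C\int\frac{\varpi(q)}{|q_\perp|}\,d^3q\le C\sqrt\omega.$$

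*The total trace.* A word containing an off-diagonal block of $B_2$, $B_3$ or $S_0$ has $d\ge c\omega$, and is negligible. Let $\Xi$ be the coefficient of $\zeta_0^{n-4}$ in $(S_0)_{++}(B_1)_{+-}(S_0)_{--}^{-1}$. What remains of $\mathcal W$ is
$$(B_4)_{-+}\big(B_3B_2\Xi+\Xi B_2B_3-B_2\Xi B_3-B_3\Xi B_2\big),\tag{19}$$
with $B_2$ and $B_3$ replaced by their diagonal parts.

In the trace of (19), write each momentum as $(\sqrt\omega\,\xi+u_\perp,\ \sigma\omega+u_y)$. Here $\xi\in\mathbb R^2$ is common to the whole word, $u_\perp=0$ for the initial momentum, and $\sigma$ follows the nominal transfers. The Jacobian is $\omega$, and the bound above justifies dominated convergence. Only $\sigma=\pm1$ contributes. On the sheet of sign $\epsilon$, with $v=\epsilon\sigma$,
$$\epsilon E_p=\epsilon\omega+vu_y+\tfrac12\epsilon|\xi|^2+o(1),\qquad P_\epsilon(p)\to\tfrac12(1+v\alpha_3).$$

The limiting energies do not involve $u_\perp$. Hence $\omega^{-1}\operatorname{Tr}\mathcal W$ tends to $(2\pi)^{-2}\int d^2\xi\,d^2x_\perp$ of the trace of (19) in a one-dimensional model. In that model, states move rigidly along the lightlike lines $y=y_0+vt$ and are labelled by the intercept $y_0$. The letters act as follows.

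- The operator $S_0$ multiplies by $\exp(-i\zeta_0\int\phi_0\,dt)$, the integral being taken along the line. Its intermediate changes of sheet drop out, because $V_0$ is scalar.
- Each $B_j$ reverses $v$. Its kernel between two lines is $-\frac i2\phi_j\Gamma$, evaluated where they cross.
- The letters $B_1$ and $B_4$ carry the further factors $e^{it_1|\xi|^2}$ and $e^{-it_4|\xi|^2}$, where $t_1$ and $t_4$ are the crossing times.

The first two words in (19) vanish in the limit, since no lightlike line meets both $\operatorname{supp}\phi_2$ and $\operatorname{supp}\phi_3$. The last two are integrals over the same family of lightlike rectangles, traversed in opposite senses. Both have spinor trace $2|x_\perp|^4$. Let $\Phi\ge0$ be the integral of $\phi_0$ along the side joining the corners 1 and 2. The two words carry the factors $(\mp i\Phi)^{n-4}/(n-4)!$, which are equal because $n$ is even.

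Finally, inserting and then removing a Gaussian factor, we may use $\int e^{-iL|\xi|^2}d^2\xi=\pi/(iL)$ for $L=t_4-t_1>0$. The result is
$$\lim_{\omega\to\infty}\frac1\omega\sum_\kappa g_\kappa=c_n\int d^2x_\perp\,|x_\perp|^4\int\frac{\phi_1\phi_2\phi_3\phi_4\,\Phi^{n-4}}{t_4-t_1},\qquad c_n\ne0.$$
The inner integral runs over the four intercepts, and each $\phi_j$ is evaluated at its own corner. The integrand is nonnegative and not identically zero. This proves (18), so no $\mathcal A_r$ has an interior point.

**Theorem C.** *Among the real smooth electromagnetic potentials supported in any given ball, those for which $\lambda\mapsto Z(\lambda V)$ has finite order form a meagre set.*

## 7. Conclusions

The phase formula of [3] holds for every smooth compactly supported potential once four terms of the high-energy expansion of $T$ are subtracted and restored in renormalized form. The resulting operator is covariant and causal in the full relativistic sense, and perturbation theory converges to it at any coupling. For the Dirac field in the Minkowski vacuum, this answers the convergence question left open in [9]. It also singles out a current of the kind sought in [5]: by Theorem A, the vacuum expectation of $i\mathbf S^{-1}\delta\mathbf S/\delta A_\mu$ is conserved, covariant and retarded.

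Schwinger's assertion [14] that the vacuum amplitude is entire is thus correct for these potentials. However, Fredholm theory in its usual form cannot account for it. A regularized determinant $\det_p(1-\lambda K)$, with $K$ in a Schatten class, has finite order, and multiplying by the exponential of a polynomial does not change that. By Theorem C, the generic vacuum amplitude of QED admits no such representation. For Gevrey potentials, on the other hand, Theorem B determines the phase, up to a polynomial in the coupling, from the zeros of $\Delta(\lambda V)$.

We have used $m>0$ and compact supports throughout. The exponent $3s+5$ is not claimed to be optimal, and the category argument does not exhibit a particular potential of infinite order.
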